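\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[british]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\LieC}{\mathsf{Lie}(\Cb)}
\newcommand{\LACC}{{\rm (LACC)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Algebraic exponentiation without enveloping algebras]{Algebraic exponentiation for Lie algebras without enveloping algebras}
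\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
García-Martínez and Gray proved that internal Lie algebras in an additive, cocomplete, symmetric monoidal closed category form a locally algebraically cartesian closed category. We give a short and self-contained proof, which obtains the right adjoint of every change-of-base functor from a single kernel and uses neither enveloping monoids nor bimonoids. We also show that finite completeness, which the notion presupposes, does not follow from the other hypotheses.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{point} over an object $B$ of a category $\X$ is a pair of morphisms $p\colon A\to B$ and $s\colon B\to A$ with $ps=\id$. These form a category $\Pt_B(\X)$, whose morphisms are required to commute with both $p$ and $s$. Pulling back along $q\colon E\to B$ gives the \emph{change-of-base} functor $q^*\colon\Pt_B(\X)\to\Pt_E(\X)$. When $\X$ is pointed and $E=0$, this is the kernel functor $\Ker_B\colon\Pt_B(\X)\to\X$. A finitely complete category in which every $q^*$ has a right adjoint is called \emph{locally algebraically cartesian closed}, or \LACC{} \cite{Bourn-Gray,Gray2012}.

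Few categories of algebras have this property. Groups do \cite{Gray2012}, and so do Lie algebras over a commutative ring \cite{GrayLie}. Over an infinite field of characteristic other than two, no other non-abelian variety of non-associative algebras does \cite{GM-VdL}. For groups and Lie algebras the right adjoint of $\Ker_B$ is a wreath product \cite{DGV,PRS}.

García-Martínez and Gray \cite[Theorem 4.7]{GM-G} extended the result of \cite{GrayLie} to the category $\LieC$ of Lie algebras in an additive, cocomplete, symmetric monoidal closed category $\Cb$. They construct the enveloping monoid $U(B)$, make it a cocommutative bimonoid, identify actions of $B$ with actions of $U(B)$, and transport a tensor product along this identification. An adjoint lifting theorem then gives a right adjoint of $\Ker_B$, and a general result on protomodular categories \cite[Theorem 5.1]{Gray2012} takes care of the remaining change-of-base functors.

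Our aim is to prove their theorem without $U(B)$ and without the reduction to kernel functors. The idea is as follows. Suppose that $B$ acts on $Y$, that $E$ acts on $X$, and that $g\colon Y\to X$ is $E$-linear. The morphisms $g(b_1(b_2(\cdots(b_ny))))$ satisfy two evident linear relations. The object $R$ of all sequences satisfying these relations is a kernel, $B$ acts on it by shifting, and it is universal by construction. This universal property also produces a bracket on $R$ and proves the Lie identities for it.

Over a field, $R$ is the classical produced module $\Hom_{U(E)}(U(B),X)$, whose multiplicative structure goes back to Blattner \cite{Blattner}. Describing a cofree object by sequences of iterated derivatives, with a product determined by the Leibniz rule, is familiar from differential algebra \cite{Keigher} and from coalgebra \cite{Rutten}. Two steps are shared with \cite{GM-G}, and both are proved in full below. One is the classical description of points as semidirect products, cf.\ \cite[Proposition 4.5]{GM-G}. The other is the passage from modules to algebras, an instance of Kelly's doctrinal adjunction \cite{Kelly}, cf.\ \cite[Proposition 3.1]{GM-G}.

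The statement in \cite{GM-G} does not mention finite limits, although they are part of the definition of \LACC{} used there. We make the hypothesis explicit: it says exactly that the underlying category of $\Cb$ has kernels. Nothing is lost in doing so, since the right adjoints themselves force these kernels to exist, whereas the other hypotheses do not. The right adjoint of $\Ker_B$ is obtained without this hypothesis.

In Section~\ref{actions} we fix notation and translate points into actions. In Section~\ref{adjoints} we construct the right adjoints, which completes the proof of the theorem. The rest is not needed for that proof: Section~\ref{limits} deals with the role of kernels, and Section~\ref{examples} contains examples.

\section{Internal algebras and actions}\label{actions}

From now on $\Cb$ is a symmetric monoidal closed category, with unit $I$, whose underlying category $\C$ is additive and cocomplete. The right adjoint of $W\ot-$ is written $(-)^W$. Being a left adjoint in each variable, $\ot$ preserves colimits and is additive in each variable. Since $\C$ has cokernels, every point $(A,p,s)$ in $\C$ is isomorphic to one of the form $(B\oplus X,\pi_1,\iota_1)$, namely with $X=\Coker s$.

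We describe morphisms out of tensor products by means of variables. A term in which variables $y_1,\dots,y_n$ of types $Y_1,\dots,Y_n$ occur once each denotes a morphism out of $Y_1\ot\cdots\ot Y_n$: first permute the factors into the order in which the variables occur, then apply the indicated operations. By the coherence theorem \cite{MacLane} this is unambiguous, and substitution of terms corresponds to composition. No term below repeats or omits a variable, so all our equations are equations between morphisms of $\C$.

In this notation, a \emph{Lie algebra} is an object $X$ with a morphism $[-,-]\colon X\ot X\to X$ for which $[x,y]+[y,x]$ and
\[
J(x,y,z)=[x,[y,z]]+[y,[z,x]]+[z,[x,y]]
\]
are zero. Lie algebras and bracket-preserving morphisms form the category $\LieC$. If a diagram of Lie algebras has a limit in $\C$, then this limit has a unique bracket preserved by the projections. As the projections are jointly monomorphic, it is a Lie algebra and is the limit in $\LieC$. In particular, $\LieC$ is finitely complete when $\C$ has kernels.

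Let $B$ be a Lie algebra. A \emph{$B$-module} is an object $Y$ with a morphism $B\ot Y\to Y$, written $by$, such that
\[
[a,b]y=a(by)-b(ay).
\]
A morphism $h$ between $B$-modules is \emph{$B$-linear} if $h(by)=b\,h(y)$. The tensor product of two $B$-modules is a $B$-module under
\[
b(y\ot z)=by\ot z+y\ot bz.
\]
Indeed, in
\[
a(b(y\ot z))=a(by)\ot z+(by\ot az+ay\ot bz)+y\ot a(bz)
\]
the middle summand is symmetric in $a$ and $b$, and so cancels from the commutator. The action on an iterated tensor product is the sum of the actions on its factors. Hence the associativity and symmetry isomorphisms are $B$-linear, as are tensor products of $B$-linear morphisms.

Let $\Act_B$ be the category of $B$-modules $X$ equipped with a $B$-linear Lie bracket, that is, one satisfying $b[x,y]=[bx,y]+[x,by]$. Its morphisms are the $B$-linear morphisms of Lie algebras. Given $q\colon E\to B$ in $\LieC$, we regard every $B$-module as an $E$-module by putting $ey=q(e)y$. This is compatible with tensor products, and so defines a \emph{restriction} functor $\Act_B\to\Act_E$.

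\begin{proposition}\label{prop:points}
For each Lie algebra $B$ there is an equivalence $\Act_B\simeq\Pt_B(\LieC)$. Points can be pulled back along any $q\colon E\to B$ in $\LieC$, and under these equivalences $q^*$ is the restriction functor.
\end{proposition}
\begin{proof}
An antisymmetric bracket on $B\oplus X$ is preserved by $\iota_1$ and $\pi_1$ precisely when it extends the bracket of $B$ and maps $B\ot X$, $X\ot B$ and $X\ot X$ into $X$. Such a bracket therefore amounts to an antisymmetric bracket on $X$ together with a morphism $B\ot X\to X$, given by $bx=[b,x]=-[x,b]$. Since $J$ is invariant under cyclic permutations, it vanishes on $B\oplus X$ if and only if it vanishes on the four summands $B^{\ot3}$, $X^{\ot3}$, $B\ot B\ot X$ and $B\ot X\ot X$. On the first two it is the morphism $J$ of $B$ and of $X$, and on the last two it is
\begin{align*}
J(a,b,x)&=a(bx)-b(ax)-[a,b]x,\\
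J(b,x,y)&=b[x,y]-[x,by]-[bx,y].
\end{align*}
Thus we get a point $B\ltimes X$ in $\LieC$ exactly when $X$ is an object of $\Act_B$, and every point over $B$ is isomorphic to one of these. The morphisms $B\oplus X\to B\oplus X'$ commuting with $\iota_1$ and $\pi_1$ are those of the form $\id\oplus h$, and $\id\oplus h$ preserves brackets exactly when $h$ is a morphism of $\Act_B$. This gives the equivalence.

Finally, $q\oplus\id\colon E\ltimes X\to B\ltimes X$ preserves brackets and is natural in $X$. With $q$ and the two projections it forms a pullback square in $\C$, hence in $\LieC$.
\end{proof}

\section{Construction of the right adjoints}\label{adjoints}

In the next two propositions $q\colon E\to B$ is a morphism of $\LieC$, and we assume that $\C$ has kernels or that $E=0$. The letters $u$ and $v$ stand for possibly empty words $b_1\cdots b_n$ in variables of type $B$. In a $B$-module we write $uy$ for $b_1(b_2(\cdots(b_ny)))$.

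\begin{proposition}\label{prop:modules}
For each $E$-module $X$ there are a $B$-module $R$ and an $E$-linear morphism $\eps\colon R\to X$ with the following property: every $E$-linear morphism $g\colon Y\to X$ from a $B$-module $Y$ is equal to $\eps h$ for a unique $B$-linear $h\colon Y\to R$.
\end{proposition}
\begin{proof}
Call a sequence of morphisms $f=(f_n\colon B^{\ot n}\ot Y\to X)_{n\geq0}$, written $f(u;y)$, a \emph{jet} on the object $Y$ of $\C$ if, for words $u$ and $v$ of all lengths,
\begin{align}
f(uabv;y)-f(ubav;y)&=f(u[a,b]v;y),\label{eq:bracket}\\
f(q(e)u;y)&=e\,f(u;y).\label{eq:linear}
\end{align}

There is a universal jet. To see this, put $T=\coprod_nB^{\ot n}$ and $S=\coprod_{m,n}B^{\ot(m+2+n)}$, so that arbitrary sequences $f$ correspond to morphisms $Y\to X^T$. The differences between the two sides of \eqref{eq:bracket} and of \eqref{eq:linear} correspond to morphisms $Y\to X^S$ and $Y\to X^{E\ot T}$. They are natural in $Y$, so by the Yoneda lemma they arise by composition with a single morphism
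\[
d\colon X^T\to X^S\oplus X^{E\ot T}.
\]
Let $R$ be the kernel of $d$. (For $E=0$ it always exists: then $d=X^\rho$, where $\rho\colon S\to T$ is given by $uabv-ubav-u[a,b]v$, so we may take $R=X^{\Coker\rho}$.) Then $R$ carries a jet $j$ such that every jet on any $Y$ has the form $j(u;hy)$ for a unique $h\colon Y\to R$.

Relations \eqref{eq:bracket} and \eqref{eq:linear} persist when a letter is appended to the words, so $j(ub;r)$ is a jet on $B\ot R$. It determines a morphism $B\ot R\to R$ with
\begin{equation}\label{eq:shift}
j(u;br)=j(ub;r).
\end{equation}
This makes $R$ a $B$-module, because \eqref{eq:bracket} gives
\[
j\bigl(u;a(br)-b(ar)\bigr)=j(uab;r)-j(uba;r)=j(u[a,b];r)=j(u;[a,b]r).
\]
Put $\eps=j_0$. Iterating \eqref{eq:shift} yields $j(u;r)=\eps(ur)$, and then \eqref{eq:linear} with $u$ empty says that $\eps$ is $E$-linear.

Now let $Y$ and $g$ be as in the statement. The sequence $g(uy)$ satisfies \eqref{eq:bracket} since $Y$ is a $B$-module, and \eqref{eq:linear} since $g$ is $E$-linear. Hence there is a unique $h\colon Y\to R$ with $j(u;hy)=g(uy)$. Taking $u$ empty gives $\eps h=g$, and $h$ is $B$-linear because
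\[
j(u;h(by))=g(uby)=j(ub;hy)=j(u;b\,h(y)).
\]
Any $B$-linear $h'$ with $\eps h'=g$ satisfies $j(u;h'y)=\eps(u\,h'(y))=g(uy)$, and so equals $h$.
\end{proof}

\begin{proposition}\label{prop:algebras}
The restriction functor $\Act_B\to\Act_E$ has a right adjoint.
\end{proposition}
\begin{proof}
Let $X$ be an object of $\Act_E$, and apply Proposition~\ref{prop:modules} to its underlying module. The morphism $[\eps r,\eps r']$ from the $B$-module $R\ot R$ to $X$ is $E$-linear, so there is a unique $B$-linear bracket on $R$ with
\[
\eps[r,r']=[\eps r,\eps r'].
\]
The morphisms $[r,r']+[r',r]$ and $J(r,r',r'')$ into $R$ are $B$-linear, and their composites with $\eps$ vanish since $X$ is a Lie algebra. By the uniqueness in Proposition~\ref{prop:modules} they are zero. Thus $R$ is an object of $\Act_B$ and $\eps$ is a morphism of $\Act_E$.

Given $Y$ in $\Act_B$ and $g\colon Y\to X$ in $\Act_E$, let $h\colon Y\to R$ be the unique $B$-linear morphism with $\eps h=g$. The $B$-linear morphisms $h[y,y']$ and $[hy,hy']$ have the same composite $g[y,y']=[gy,gy']$ with $\eps$, so they agree. Hence $h$ lies in $\Act_B$, and $\eps$ is a universal morphism from the restriction functor to $X$.
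\end{proof}

Together with Proposition~\ref{prop:points}, this proves the main theorem.

\begin{theorem}\label{theorem:main}
Let $\Cb$ be a symmetric monoidal closed category whose underlying category $\C$ is additive and cocomplete. Then $\Ker_B\colon\Pt_B(\LieC)\to\LieC$ has a right adjoint for every Lie algebra $B$. If $\C$ has kernels, then $\LieC$ is finitely complete and all its change-of-base functors have right adjoints; that is, $\LieC$ is \LACC.\qed
\end{theorem}

When $\C$ has kernels, the proof needs very little cocompleteness. Points in $\C$ can be decomposed using kernels, and the objects $X^T$, $X^S$ and $X^{E\ot T}$ serve only as countable products of internal homs. So $\LieC$ is \LACC{} for every additive symmetric monoidal closed category which has kernels and either countable coproducts or countable products.

\section{Finite limits}\label{limits}

By Proposition~\ref{prop:points} the functors $q^*$ are defined whether or not $\LieC$ is finitely complete. We show that the hypothesis on kernels in Theorem~\ref{theorem:main} is forced by either half of the definition of \LACC.

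\begin{proposition}\label{prop:kernels}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\C$ has kernels;
\item[(b)] $\LieC$ is finitely complete;
\item[(c)] $q^*$ has a right adjoint for every morphism $q$ of $\LieC$.
\end{enumerate}
\end{proposition}
\begin{proof}
We know that (a) implies (b) and (c). For the converses, regard objects of $\C$ as Lie algebras with zero bracket, and suppose that a morphism $f\colon X\to Y$ of $\C$ has a kernel $k\colon K\to X$ in $\LieC$. Let $c\colon K\to K'$ be the cokernel in $\C$ of the bracket of $K$. Then $k=k'c$ for some $k'$ with $fk'=0$, so $k'=kl$ for some $l\colon K'\to K$ in $\LieC$. From $klc=k$ we get $lc=\id$. Hence $K$ has zero bracket, and $k$ is a kernel of $f$ in $\C$. In particular (b) implies (a).

Now assume (c), and take $q\colon I\to0$. The symmetry of $I\ot I$ is the identity, so any endomorphism $t$ of an object $Z$ of $\C$ makes $Z$ an object of $\Act_I$. A morphism to it from the restriction of a Lie algebra $A$ is a morphism $g\colon A\to Z$ of $\LieC$ with $tg=0$. The right adjoint thus provides a kernel $k\colon K\to Z$ of $t$ in $\LieC$, and hence in $\C$. Given $f\colon X\to Y$, apply this to $t=\iota_2f\pi_1$ on $X\oplus Y$. As $\iota_2$ factors through $k$, the morphism $\pi_2k$ is a split epimorphism and therefore has a kernel. This is the joint kernel of $f\pi_1$ and $\pi_2$, which is a kernel of $f$.
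\end{proof}

\section{Examples}\label{examples}

\begin{example}
Chain complexes, graded modules and supermodules over a commutative ring all have kernels, and so does the Loday--Pirashvili category of linear maps \cite{Loday-Pirashvili}. Theorem~\ref{theorem:main} therefore applies to differential graded Lie algebras, graded Lie algebras, Lie superalgebras and Lie algebras in the Loday--Pirashvili category, as in \cite[Section 5]{GM-G}.
\end{example}

\begin{example}
The bracket of $R$ can be read off after the fact. From $j(u;r)=\eps(ur)$ and the Leibniz rule we obtain
\[
j(b_1\cdots b_n;[r,r'])=\sum_{P\subseteq\{1,\dots,n\}}\bigl[\,j(b_P;r),\,j(b_{P^c};r')\,\bigr],
\]
where $b_P$ and $b_{P^c}$ are the subwords indexed by $P$ and by its complement. For vector spaces this is the usual convolution bracket on $\Hom_{U(E)}(U(B),X)$, and for $E=0$ the point $B\ltimes R$ is the wreath product of \cite{PRS}.
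\end{example}

\begin{example}
The conditions of Proposition~\ref{prop:kernels} can fail. Our example exploits the possible lack of limits in categories of small presheaves, for which see \cite{Day-Lack}. Fix a field $\K$. Let $\A$ be the category of diagrams $A^0\to A^1\to A_\alpha$ of small vector spaces, with one arrow $A^1\to A_\alpha$ for each small ordinal $\alpha$, such that $A^0\to A^1\to A_\alpha\to0$ is exact for all sufficiently large $\alpha$. For large $\alpha$, the component of a morphism at $A_\alpha$ is determined by its component at $A^1$, so $\A$ has small hom-sets. The exactness condition is stable under small colimits and under the functors $V\ot-$ and $\Hom(V,-)$ for a vector space $V$, all computed vertex by vertex. Hence $\C=\Vect_\K\times\A$ is additive and cocomplete. Put
\[
(V,A)\ot(V',A')=\bigl(V\ot V',\ (V\ot A')\oplus(V'\ot A)\bigr).
\]
At each vertex this is the tensor product of graded vector spaces truncated above degree one, so it is a symmetric monoidal structure with unit $(\K,0)$. It is closed, with
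\[
(V'',A'')^{(V',A')}=\bigl(\Hom(V',V'')\oplus\A(A',A''),\ \Hom(V',A'')\bigr).
\]

Consider the objects $M=(0\to\K\to\K)$ and $M'=(\K\to\K\to0)$ of $\A$, in which all maps $\K\to\K$ are identities, and the morphism $f\colon M\to M'$ which is the identity in the middle. The functor $A\mapsto A^1$ is represented by $M$, and $A\mapsto A_\alpha$ is represented by the diagram with $\K$ at $\alpha$ and $0$ elsewhere. So these functors preserve kernels. A kernel $N$ of $f$ would then have $N^1=0$ and $N_\alpha\cong\K$ for every $\alpha$, contrary to the exactness condition. Therefore $\C$ does not have all kernels, and by Proposition~\ref{prop:kernels} the category $\LieC$ is not finitely complete and some $q^*$ has no right adjoint.
\end{example}

\end{document}
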